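\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\setlist[enumerate,2]{label=\textup{(\alph*)}}

\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathbb R}
\newcommand{\Cc}{\mathrm C_{\mathrm c}}
\newcommand{\Co}{\mathrm C_0}
\newcommand{\Lone}{\mathrm L^1}
\newcommand{\Linf}{\mathrm L^\infty}
\newcommand{\cL}{\mathcal L^1}
\newcommand{\di}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ud}{{\uparrow\downarrow}}
\newcommand{\du}{{\downarrow\uparrow}}

\begin{document}

\title[A short proof of the spectral theorem]{A short proof of the spectral theorem for positive algebra homomorphisms}
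\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B99; Secondary 06F25, 28B15}
\keywords{Positive algebra homomorphism, partially ordered algebra, spectral measure, order integral, ups and downs}

\begin{abstract}
De Jeu and Jiang showed that a positive algebra homomorphism from $\Cc(X)$ into a suitable partially ordered algebra is the order integral with respect to a unique regular spectral measure, and they described the resulting functional calculus and its image. We give a short proof of their theorem that presupposes only scalar measure theory. Multiplicativity is deduced from the uniqueness of Radon measures, and the up-down theorems from Lusin's theorem. Their companion theorem for Banach lattice algebras with order continuous norms follows, because the spectral measure is then a locally finite sum of point masses.
\end{abstract}

\maketitle

\section{Introduction and overview}

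\noindent This paper is concerned with the spectral theorem of de Jeu and Jiang \cite[Theorem~6.4]{dJJ}. We first recall what it says and how it has been proved.

Let $X$ be a locally compact Hausdorff space, and let $\A$ be a monotone complete and normal partially ordered algebra with a monotone continuous multiplication. Suppose that $\pi\colon\Cc(X)\to\A$ is a positive algebra homomorphism which is bounded above on the positive part of the unit ball. The theorem provides a unique regular spectral measure $\mu$ such that
\begin{equation}\label{eq:rep}
\pi(f)=\int_X^{\mathrm o}f\di\mu
\end{equation}
for $f\in\Cc(X)$, where the integral is the order integral that originates with Wright \cite{W}. It also asserts that this integral preserves products and moduli on all of $\Lone(\mu)$ and, under a countability condition, obtains its image from $\pi(\Cc(X))$ by two monotone limits. The applications in \cite{dJJ} to Banach lattices, Hilbert spaces, and JBW-algebras rest on this theorem, as does the spectral theory in \cite{central}.

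The only proof that we know of is the original one. It starts from the integration theory in \cite{OI} and the Riesz representation theorems for operators in \cite{RRT}. The values of $\mu$ are shown to be idempotent and to commute, first on open sets and then on Borel sets, and an algebraic argument turns this into spectrality. Products and moduli are treated for simple functions, followed by repeated passages to the limit. The statement on norms uses a theorem of Kaplansky \cite{K}, and the description of the image requires a calculus of iterated ups and downs of wedges and sublattices.

We shall need none of these results. Every positive order continuous functional $\varphi$ on $\A$ gives a scalar Radon measure $\nu_\varphi$ that represents $\varphi\circ\pi$. The monotone continuity of the multiplication means that $\varphi(b\,\cdot\,)$ and $\varphi(\,\cdot\,b)$ are again such functionals when $b\geq0$. Writing $I$ for the order integral, the uniqueness of Radon measures then yields
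\[
\nu_{\varphi(\,\cdot\,I(f))}=f\nu_\varphi
\]
for integrable $f\geq 0$. This identity gives at once that $\mu$ is spectral, that $\Lone(\mu)$ is an algebra, and that $I$ is multiplicative. After that, moduli are found by multiplying with two idempotents, and the norm estimate by squaring. Finally, Lusin's theorem makes every Borel function an almost everywhere limit of a sequence in $\Cc(X)$. The up-down theorems just express that a limit is both a limit superior and a limit inferior.

Several ingredients have a history. The formulas for $\mu$ and the use of order continuous functionals in Section~\ref{sec:measure} are taken from \cite{OI} and \cite[Theorem~5.4]{RRT}; we include the short arguments, but claim no novelty for them. Applying uniqueness twice to obtain multiplicativity is the classical device for Hilbert spaces \cite[Theorem~12.22]{R}, and de Jeu and Ruoff \cite{dJR} use it for KB-spaces. Our point is that it requires neither a space on which $\A$ acts nor boundedness of the functions. For spectral measures in locally convex algebras, see Schaefer \cite{S}. The ideas of multiplying an upper bound by spectral idempotents, and of using that a non-zero idempotent has norm at least one, occur in \cite{dJJ}. Approximation by Lusin's theorem is familiar from von Neumann algebras, where the model for the up-down theorems is \cite[Theorem~2.4.3]{P}.

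\medskip
\noindent The remaining sections are arranged as follows.

Section~\ref{sec:prelim} fixes the terminology and lists the scalar results that we use. Section~\ref{sec:measure} constructs the measure, Section~\ref{sec:hom} deals with products, commutants, moduli, and norms, and Section~\ref{sec:updown} with ups and downs.

Section~\ref{sec:spectral} contains the two spectral theorems. Theorem~\ref{thm:main} covers all eight parts of \cite[Theorem~6.4]{dJJ}, with one necessary correction: the part on commutants is stated for differences of positive elements. This is what the proof in \cite{dJJ} uses, and it is no restriction when $\A$ is directed; Remark~\ref{rem:directed} shows that the assertion is false without it. Theorem~\ref{thm:BL} gives the companion result \cite[Theorem~6.1]{dJJ}, where the measure can be infinite. Some auxiliary results in \cite{dJJ} hold more generally than the two theorems require, and we do not reprove those.

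\section{Preliminaries}\label{sec:prelim}

\noindent All spaces and algebras are real, and $X$ is a locally compact Hausdorff space. For $f\in\Cc(X)$ with $0\leq f\leq1$, the notation $f\prec V$ means that $\operatorname{supp}f\subseteq V$, and $K\prec f$ means that $f=1$ on $K$. Directed sets are viewed as nets.

\subsection{Partially ordered algebras}
A \emph{partially ordered algebra} $\A$ is an associative algebra, ordered by a proper cone $\A^+$ that is closed under multiplication. It need not be unital or directed. Let $\Phi$ be the set of positive linear functionals $\varphi$ on $\A$ such that $\varphi(a_\lambda)\downarrow0$ whenever $a_\lambda\downarrow0$. The algebra $\A$
\begin{itemize}
\item is \emph{monotone complete} if increasing nets with an upper bound have a supremum;
\item is \emph{normal} if $a\geq0$ as soon as $\varphi(a)\geq0$ for all $\varphi\in\Phi$;
\item is \emph{quasi-perfect} if it is normal, and an increasing net in $\A^+$ has a supremum whenever every positive functional is bounded on it;
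\item has a \emph{monotone continuous multiplication} if $0\leq a_\lambda\uparrow a$ and $b\geq0$ imply that $ba_\lambda\uparrow ba$ and $a_\lambda b\uparrow ab$;
\item has the \emph{countable sup property} if $0\leq a_\lambda\uparrow a$ implies that $a_{\lambda_n}\uparrow a$ for suitable $\lambda_1\leq\lambda_2\leq\dotsb$.
\end{itemize}
If $\A$ is normal, then $\Phi$ separates its points, and for an increasing net we have
\begin{equation}\label{eq:test}
a_\lambda\uparrow a\quad\Longleftrightarrow\quad\varphi(a_\lambda)\uparrow\varphi(a)\text{ for all }\varphi\in\Phi.
\end{equation}
Indeed, given the right hand side, $b$ is an upper bound of the net precisely when $\varphi(b-a)\geq0$ for all $\varphi$, that is, when $b\geq a$. The same test applies to decreasing nets. If the multiplication is monotone continuous, then $\varphi(b\,\cdot\,)$ and $\varphi(\,\cdot\,b)$ are in $\Phi$ for $\varphi\in\Phi$ and $b\geq0$.

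For a subset $S$ of a partially ordered set, $S^\uparrow$ and $S^\Uparrow$ consist of the suprema of the increasing sequences and nets in $S$, respectively. The sets $S^\downarrow$ and $S^\Downarrow$ are defined dually, and $S^\ud$ stands for $(S^\uparrow)^\downarrow$.

\subsection{Measures and integrals}
Let $\A$ be monotone complete, and adjoin a largest element $\infty$ to it. A \emph{measure} is a map $\mu$ from the Borel sets into $\A^+\cup\{\infty\}$ with $\mu(\emptyset)=0$ and $\mu(\bigcup_n\Delta_n)=\sup_N\sum_{n\leq N}\mu(\Delta_n)$ for disjoint sequences. It is \emph{inner regular} at $\Delta$ if $\mu(\Delta)$ is the supremum of $\mu(K)$ over the compact $K\subseteq\Delta$, and \emph{outer regular} at $\Delta$ if $\mu(\Delta)$ is the infimum of $\mu(V)$ over the open $V\supseteq\Delta$. A \emph{regular Borel measure} is finite on compact sets, inner regular at open sets, and outer regular at all Borel sets. A measure is \emph{spectral} if $\mu(\Delta\cap\Gamma)=\mu(\Delta)\mu(\Gamma)$ for sets of finite measure.

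The order integral $I(f)=\int_X^{\mathrm o}f\di\mu$ has its obvious value for a positive simple function. For a Borel function $f\geq0$, it is $\sup_nI(s_n)$, where $0\leq s_n\uparrow f$ are simple.\footnote{The choice of $(s_n)$ is immaterial \cite{OI}. For the measures that we construct, this is also visible from the proofs below.} The space $\cL$ consists of the Borel functions $f\colon X\to\RR$ with $I(\abs f)\neq\infty$, and $I(f)=I(f^+)-I(f^-)$ for these. Identifying functions that agree $\mu$-almost everywhere gives $\Lone$. The Banach lattice algebra $\Linf$ is obtained likewise from the bounded Borel functions.\footnote{It is denoted by $\mathrm B$ in \cite{dJJ}.} We write $[S]$ for the set of classes of the functions in $S$.

\subsection{Scalar results}
A \emph{Radon measure} will be a finite positive real-valued measure on the Borel sets that is inner regular, and hence also outer regular, at all of them. Besides the convergence theorems and the theorems of Urysohn and Tietze, we use the following facts.
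\begin{enumerate}[label=\textup{(R\arabic*)}]
\item A positive functional $\ell$ on $\Cc(X)$ that is bounded on $\{f:f\prec X\}$ is represented by a unique Radon measure $\nu$. For open $V$ and compact $K$, one has $\nu(V)=\sup_{f\prec V}\ell(f)$ and $\nu(K)=\inf_{K\prec f}\ell(f)$. See \cite[Theorem~7.2 and Proposition~7.5]{F}.
\item If $\nu$ is a Radon measure and $f\geq0$ is $\nu$-integrable, then $f\nu$ is a Radon measure. (Exhaust a Borel set by compact sets up to a $\nu$-null set.)
\item If $\nu$ is a Radon measure and $f\colon X\to\RR$ is Borel, then $\nu(X)$ is the supremum of $\nu(K)$ over the compact $K$ for which $f|_K$ is continuous. This is Lusin's theorem; see \cite[Theorem~7.10]{F}.
\item A positive functional on a Banach lattice, such as $\Co(X)$, is norm continuous; see \cite[Theorem~4.3]{AB}.
\end{enumerate}

\section{The representing measure}\label{sec:measure}

\noindent In Sections~\ref{sec:measure}--\ref{sec:updown}, $\A$ is monotone complete and normal, its multiplication is monotone continuous, and $\pi\colon\Cc(X)\to\A$ is a positive algebra homomorphism.

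\begin{lemma}\label{lem:unique}
At most one regular Borel measure $\mu$ satisfies \eqref{eq:rep}. For open $V$, it is given by
\begin{equation}\label{eq:open}
\mu(V)=\sup\{\pi(f):f\prec V\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\pi(f)\leq\mu(V)$ for $f\prec V$. Every compact $K\subseteq V$ admits an $f$ with $K\prec f\prec V$, and then $\mu(K)\leq\pi(f)$. Inner regularity gives \eqref{eq:open}, and outer regularity determines the other values of $\mu$.
\end{proof}

Until the end of Section~\ref{sec:updown}, we also suppose that
\begin{equation}\label{eq:bounded}
\{\pi(f):f\prec X\}\text{ is bounded above in }\A.
\end{equation}
For $\varphi\in\Phi$, let $\nu_\varphi$ be the Radon measure that represents $\varphi\circ\pi$.

\begin{proposition}\label{prop:measure}
There is a finite regular Borel measure $\mu$ with $\varphi\circ\mu=\nu_\varphi$ for all $\varphi\in\Phi$. It is inner regular at all Borel sets and, for compact $K$,
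\begin{equation}\label{eq:compact}
\mu(K)=\inf\{\pi(f):K\prec f\}.
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
\mu(\Delta)=\inf_{V\supseteq\Delta\text{ open}}\ \sup_{f\prec V}\pi(f).
\]
Both extrema are those of bounded monotone nets. Hence they exist and are preserved by every $\varphi\in\Phi$, so that $\varphi(\mu(\Delta))=\inf_V\nu_\varphi(V)=\nu_\varphi(\Delta)$. The $\sigma$-additivity, both kinds of regularity, and \eqref{eq:compact} are statements about limits of monotone nets. They hold for each $\nu_\varphi$, and therefore for $\mu$ by \eqref{eq:test}.
\end{proof}

From now on, $\mu$ is this measure and $e=\mu(X)$. A Borel set is $\mu$-null if and only if it is $\nu_\varphi$-null for all $\varphi$.

\begin{proposition}\label{prop:integral}
A Borel function $f\colon X\to[0,\infty)$ is in $\cL$ if and only if there is an $a\in\A$ with $\int f\di\nu_\varphi\leq\varphi(a)$ for all $\varphi\in\Phi$. Equality holds for all $\varphi$ if and only if $a=I(f)$.
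\end{proposition}

\begin{proof}
If $0\leq s_n\uparrow f$ are simple, then $\varphi(I(s_n))=\int s_n\di\nu_\varphi\uparrow\int f\di\nu_\varphi$. By normality, the inequalities say that $a$ is an upper bound of the $I(s_n)$. By \eqref{eq:test}, the equalities say that it is their supremum.
\end{proof}

Thus $\cL$ is an order ideal in the Borel functions that contains the bounded ones, and $I$ is characterised by
\begin{equation}\label{eq:weak}
\varphi(I(f))=\int_Xf\di\nu_\varphi\qquad(f\in\cL,\ \varphi\in\Phi).
\end{equation}
It follows that $I$ is linear, that it extends $\pi$, and that it is well defined and strictly positive on $\Lone$.

\begin{lemma}\label{lem:mct}
The vector lattices $\cL$ and $\Lone$ are $\sigma$-Dedekind complete, and $I$ is $\sigma$-order continuous on both. If $0\leq f_n\uparrow$ in $\Lone$ and $I(f_n)\uparrow a$, then $a=I(f)$ for some $f\in\Lone$.
\end{lemma}

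\begin{proof}
Order bounded sequences have pointwise suprema and infima in the ideal $\cL$, and these pass to $\Lone$. Hence $f_n\downarrow0$ implies pointwise convergence almost everywhere, and $I(f_n)\downarrow0$ by \eqref{eq:weak} and \eqref{eq:test}. In the final statement, $\int\sup_nf_n\di\nu_\varphi=\varphi(a)<\infty$ for all $\varphi$. So $\sup_nf_n$ is finite $\mu$-almost everywhere, and Proposition~\ref{prop:integral} applies.
\end{proof}

\section{Algebra homomorphisms and vector lattice homomorphisms}\label{sec:hom}

\noindent The first two results of this section come from the uniqueness in (R1).

\begin{proposition}\label{prop:mult}
The space $\cL$ is an algebra and $I$ is multiplicative. In particular, $\mu$ is spectral and $I(\cL)\subseteq e\A e$.
\end{proposition}

\begin{proof}
Take $\varphi\in\Phi$, positive $f,g\in\cL$, and a positive $h\in\Cc(X)$. The Radon measures $\nu_{\varphi(\pi(h)\,\cdot\,)}$ and $h\nu_\varphi$ are equal, since both give a function $k\in\Cc(X)$ the integral $\varphi(\pi(hk))$. Integrating $f$, we find
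\[
\varphi(\pi(h)I(f))=\int_Xhf\di\nu_\varphi.
\]
As $h$ is arbitrary, this says that the Radon measures $\nu_{\varphi(\,\cdot\,I(f))}$ and $f\nu_\varphi$ are equal. Integrating $g$, we find
\[
\varphi(I(g)I(f))=\int_Xgf\di\nu_\varphi.
\]
By Proposition~\ref{prop:integral}, $gf\in\cL$ and $I(gf)=I(g)I(f)$. Now use linearity.
\end{proof}

\begin{proposition}\label{prop:comm}
If $a\in\A^+-\A^+$ commutes with $\pi(\Cc(X))$, or with all values of $\mu$, then it commutes with $I(\cL)$.
\end{proposition}

\begin{proof}
Write $a=b-c$ with $b,c\geq0$. For $\varphi\in\Phi$, consider the Radon measures
\[
\rho=\nu_{\varphi(b\,\cdot\,)}+\nu_{\varphi(\,\cdot\,c)},\qquad \tau=\nu_{\varphi(\,\cdot\,b)}+\nu_{\varphi(c\,\cdot\,)}.
\]
By \eqref{eq:weak}, $\varphi(aI(f)-I(f)a)=\int f\di\rho-\int f\di\tau$ for $f\in\cL$. Either hypothesis forces $\rho=\tau$.
\end{proof}

\begin{proposition}\label{prop:mod}
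The map $I\colon\Lone\to\A$ is an order embedding. For $f\in\Lone$, $I(\abs f)$ is the supremum of $\{I(f),-I(f)\}$ in each of $e\A$, $\A e$, and $e\A e$. If $\A$ has an identity element $1\geq e$, then it is also the supremum in $\A$.
\end{proposition}

\begin{proof}
Set $p=\mu(\{f\geq0\})$ and $q=\mu(\{f<0\})$. If $I(f)\geq0$, then $I(f^-)=-qI(f)\leq0$, so that $f^-=0$ in $\Lone$. Hence $I$ is an order embedding.

Certainly $I(\abs f)\geq\pm I(f)$. If also $a\geq\pm I(f)$, then
\[
ea=pa+qa\geq pI(f)-qI(f)=I(\abs f),
\]
and likewise $ae\geq I(\abs f)$. This settles the three subalgebras, whose elements satisfy $a=ea$ or $a=ae$. If $1\geq e$, then $a\geq ea$ because $a\geq0$.
\end{proof}

\begin{proposition}\label{prop:norm}
Suppose that $\A$ has a submultiplicative norm that is monotone on $\A^+$. Then $\Lone=\Linf$, and $\norm f_\infty\leq\norm{I(f)}\leq2\norm e\norm f_\infty$ for $f\in\Lone$.
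\end{proposition}

\begin{proof}
Let $t>0$ be such that the idempotent $p=\mu(\{\abs f>t\})$ is non-zero. Then $\norm p\geq1$ and $t^2p\leq I(f^2)=I(f)^2$, so that $t\leq\norm{I(f)}$. This gives the essential boundedness of $f$ and the first inequality. The second follows from $0\leq I(f^\pm)\leq\norm f_\infty e$.
\end{proof}

\section{Ups and downs}\label{sec:updown}

\noindent In this section, $\A$ has the countable sup property.

\begin{lemma}\label{lem:nets}
Let $(f_\lambda)$ be an increasing net in $\Lone$ whose image is bounded above in $\A$. Then it has a supremum $f$ in $\Lone$, which is already the supremum of countably many $f_\lambda$, and $I(f_\lambda)\uparrow I(f)$ in $\A$.
\end{lemma}

\begin{proof}
After passing to a tail and translating, we may suppose that $f_\lambda\geq0$. Let $a=\sup_\lambda I(f_\lambda)$, and choose $\lambda_1\leq\lambda_2\leq\dotsb$ with $I(f_{\lambda_n})\uparrow a$. By Lemma~\ref{lem:mct}, $a=I(f)$ for some $f\in\Lone$. Since $I$ is an order embedding, $f_\lambda\uparrow f$ and $f_{\lambda_n}\uparrow f$.
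\end{proof}

Hence $\Lone$ is Dedekind complete and has the countable sup property, and $I$ is order continuous. Furthermore, let $I(\Lone)\subseteq F\subseteq\A$. A monotone net in $I(\Lone)$ that has an extremum in $F$ is bounded in $\A$, so its extremum in $\A$ exists, lies in $I(\Lone)$, and coincides with that in $F$. Consequently,
\begin{equation}\label{eq:transport}
I(S)^\uparrow=I(S^\uparrow),\quad I(S)^\Uparrow=I(S^\Uparrow),\quad I(S)^\downarrow=I(S^\downarrow),\quad I(S)^\Downarrow=I(S^\Downarrow)
\end{equation}
for $S\subseteq\Lone$, where the left hand sides can be formed in any such $F$.

\begin{proposition}\label{prop:updown}
In $\Lone$, we have $(\Lone)^+=[\Cc(X)^+]^\du$. If $\Lone=\Linf$, then also $(\Lone)^+=[\Cc(X)^+]^\ud$ and $\Lone=[\Cc(X)]^\ud=[\Cc(X)]^\du$.
\end{proposition}

\begin{proof}
Take $f\in\cL$. The compact sets $K$ for which $f|_K$ is continuous are closed under finite unions, and $\mu(K)\uparrow e$ along them by (R3) and \eqref{eq:test}. Choose $K_1\subseteq K_2\subseteq\dotsb$ among them with $\mu(K_n)\uparrow e$, and extend $f|_{K_n}$ to $h_n\in\Cc(X)$. By truncation, we arrange that $h_n\geq0$ if $f\geq0$, and that $\abs{h_n}\leq\sup\abs f$ if $f$ is bounded. Then $h_n\to f$ on $\bigcup_nK_n$, whose complement is null. Thus, almost everywhere,
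\[
f=\sup_n\inf_m\,(h_n\wedge\dots\wedge h_{n+m})=\inf_n\sup_m\,(h_n\vee\dots\vee h_{n+m}).
\]
All limits here are monotone. The inner ones are bounded functions when $f$ is bounded, and those in the first expression are also bounded when $f\geq0$. In these cases they are limits in $\Lone$, which proves the non-trivial inclusions.
\end{proof}

\section{Spectral theorems for positive algebra homomorphisms}\label{sec:spectral}

\noindent We can now assemble the main result. Its parts are numbered as in \cite[Theorem~6.4]{dJJ}.

\begin{theorem}[Normal partially ordered algebras]\label{thm:main}
Let $\A$ be a monotone complete and normal partially ordered algebra with a monotone continuous multiplication, and let $\pi\colon\Cc(X)\to\A$ be a positive algebra homomorphism that satisfies \eqref{eq:bounded}. This condition is automatic if $X$ is compact, or if $\A$ is quasi-perfect and $\pi$ extends to a positive algebra homomorphism on $\Co(X)$.
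\begin{enumerate}
\item Exactly one regular Borel measure $\mu$ satisfies \eqref{eq:rep} on $\Cc(X)$. It is given on open and compact sets by \eqref{eq:open} and \eqref{eq:compact}. If $\pi$ extends to a positive algebra homomorphism on $\Co(X)$, then \eqref{eq:rep} holds on $\Co(X)$.
\item The measure $\mu$ is finite, spectral, and inner regular at all Borel sets.
\item Both $\cL$ and $\Lone$ are $\sigma$-Dedekind complete vector lattices on which $I$ is $\sigma$-order continuous. If $\A$ has the countable sup property, then so does $\Lone$; it is then Dedekind complete, and $I$ is order continuous on it.
\item With $e=\mu(X)$, the image $I(\Lone)$ lies in $e\A e$, and $I$ preserves moduli as a map into $e\A$, $\A e$, or $e\A e$. The space $\Lone$ is a unital vector lattice algebra, and $I$ is an isomorphism of vector lattice algebras onto $I(\Lone)$, which has the ordering of $\A$ and the identity element $e$. If $\A$ is a vector lattice algebra with an identity element $1\geq e$, then $I(\Lone)$ is a vector lattice subalgebra of $\A$.
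\item If $\A$ is a normed algebra whose norm is monotone on $\A^+$, then $\Lone=\Linf$, and $I$ embeds $\Linf$ topologically as a closed subalgebra of $\A$.
\item For $\varphi\in\Phi$, $\varphi\circ\mu$ is a regular Borel measure for which every $f\in\cL$ is integrable. The element $I(f)$ is the only one with $\varphi(I(f))=\int_Xf\di(\varphi\circ\mu)$ for all $\varphi\in\Phi$.
\item An element of $\A^+-\A^+$ that commutes with one of the following sets commutes with all four: $\pi(\Cc(X))$, the set of finite values of $\mu$, $I(\cL)$, and $I(\Co(X))$.
\item Suppose that $\Lone=\Linf$ and that $\A$ has the countable sup property. With $R=I(\Linf)$ and $R^+=I((\Linf)^+)$, we have
\begin{align*}
R^+&=(R^+)^\Uparrow=(R^+)^\Downarrow=I([\Cc(X)^+]^\du)=I([\Cc(X)^+]^\ud)\\
&=\pi(\Cc(X)^+)^\du=\pi(\Cc(X)^+)^\ud,\\
R&=R^\Uparrow=R^\Downarrow=\pi(\Cc(X))^\ud=\pi(\Cc(X))^\du.
\end{align*}
The ups and downs of the images can be formed in any set between $R$ and $\A$, and in particular in $\A$, $e\A$, $\A e$, $e\A e$, or $R$.
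\end{enumerate}
\end{theorem}

\begin{proof}
For compact $X$, $\pi(1)$ is a bound in \eqref{eq:bounded}. Suppose that $\pi$ is defined on $\Co(X)$. By (R4), $\psi\circ\pi$ is norm continuous for every positive functional $\psi$ on $\A$. This gives \eqref{eq:bounded} when $\A$ is quasi-perfect. Whenever \eqref{eq:bounded} holds, it also shows that $\varphi(\pi(f))=\int f\di\nu_\varphi$ extends from $\Cc(X)$ to $\Co(X)$, so that $\pi=I$ there.

The rest of parts (1), (2), and (6) is in Lemma~\ref{lem:unique}, Propositions~\ref{prop:measure} and~\ref{prop:mult}, and \eqref{eq:weak}. Part (3) follows from Lemmas~\ref{lem:mct} and~\ref{lem:nets}, and part (4) from Propositions~\ref{prop:mult} and~\ref{prop:mod}. Part (5) follows from Proposition~\ref{prop:norm} and the completeness of $\Linf$. Part (7) is Proposition~\ref{prop:comm}, as $\Cc(X)\subseteq\Co(X)\subseteq\cL$. For part (8), apply \eqref{eq:transport} to Proposition~\ref{prop:updown} and to the sets $\Lone$ and $(\Lone)^+$.
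\end{proof}

\begin{remark}\label{rem:directed}
Part (7) fails for general elements of a non-directed algebra. Let $\omega$ be the limit along a free ultrafilter on $\mathbb N$, and give $\A=\ell^\infty\oplus\RR$ the cone $(\ell^\infty)^+\oplus\{0\}$ and the associative product $(u,s)(v,t)=(uv,\omega(u)t)$. Then $\A$ is monotone complete and its multiplication is monotone continuous. It is normal, since the coordinates of $u$ and the functionals $\pm s$ are in $\Phi$. For $X=\mathbb N$ and $\pi(f)=(f,0)$, we have $e=(1,0)$. The element $a=(0,1)$ satisfies $a\pi(f)=\pi(f)a=0$ for all $f\in\Cc(X)$, but $ea=a$ and $ae=0$.
\end{remark}

In the second theorem, \eqref{eq:bounded} is not supposed. The proof in \cite{dJJ} starts from a separate representation theorem \cite[Theorem~4.2]{RRT}, which is based on vector-valued outer measures. For homomorphisms, the measure can simply be written down.

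\begin{theorem}[Banach lattice algebras with order continuous norms]\label{thm:BL}
Let $\A$ be a Banach lattice algebra with an order continuous norm, and let $\pi\colon\Cc(X)\to\A$ be a positive algebra homomorphism. There are a closed discrete subset $D$ of $X$ and non-zero positive idempotents $p_x$ \textup($x\in D$\textup), with $p_xp_y=0$ for $x\neq y$, such that $\pi(f)=\sum_{x\in D}f(x)p_x$. Set $\mu(\Delta)=\sum_{x\in\Delta\cap D}p_x$ if $\Delta\cap D$ is finite, and $\mu(\Delta)=\infty$ otherwise.
\begin{enumerate}
\item The map $\mu$ is the only regular Borel measure that satisfies \eqref{eq:rep}. It is spectral, inner regular at all Borel sets, and satisfies \eqref{eq:open} and \eqref{eq:compact}.
\item We have $\Lone\subseteq\Linf$. The vector lattice $\cL$ is $\sigma$-Dedekind complete, and $I$ is $\sigma$-order continuous on it. The vector lattice $\Lone$ is Dedekind complete and has the countable sup property, and $I$ is strictly positive and order continuous on it.
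\item Part \textup{(7)} of Theorem~\ref{thm:main} holds for all elements of $\A$, with the fourth set omitted unless $\Co(X)\subseteq\cL$.
\item The measure $\mu$ is finite if and only if \eqref{eq:bounded} holds. Then all of Theorem~\ref{thm:main} applies, including its parts \textup{(5)} and \textup{(8)}.\footnote{The closed subalgebra $I(\Linf)$ is then a Banach lattice algebra in the equivalent norm $I(f)\mapsto\norm{I(\abs f)}$, which is the given norm when $I(\Linf)$ is a sublattice.}
\end{enumerate}
\end{theorem}

\begin{proof}
The lattice $\A$ is Dedekind complete \cite[Corollary~4.10]{AB}, and its order bounded monotone nets converge in norm to their extrema. Hence it has the countable sup property and a monotone continuous multiplication, and it is normal by the Hahn--Banach theorem.

For $x\in X$, set $p_x=\inf\{\pi(f):\{x\}\prec f\}$, and let $D=\{x:p_x\neq0\}$. If $U$ is open and relatively compact, then the restriction of $\pi$ to $\Cc(U)$ satisfies \eqref{eq:bounded}. Theorem~\ref{thm:main} gives a spectral measure $\mu_U$ on $U$, and $\mu_U(\{x\})=p_x$ for $x\in U$ by \eqref{eq:compact}. As $V$ decreases through the open neighbourhoods of $x$, the idempotents $\mu_U(V\setminus\{x\})$ decrease to $0$. They converge in norm, so they are eventually zero. It follows that $D$ is closed and discrete and, by a finite covering, that $\mu_U(K\setminus D)=0$ for compact $K\subseteq U$. Taking $U\supseteq\operatorname{supp}f$ gives the formula for $\pi(f)$, and taking $U\ni x,y$ gives the products $p_xp_y$.

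Let $c\geq0$ be a function on $D$. If the finite partial sums of $\sum_xc(x)p_x$ are bounded above, then the series converges in norm, and $c\in c_0(D)$ because $\norm{p_x}\geq1$. Therefore $\mu(\Delta)=\sup_F\sum_{x\in F\cap\Delta}p_x$, where $F$ runs over the finite subsets of $D$. Interchanging suprema shows that $\mu$ is a measure, and that
\begin{equation}\label{eq:series}
I(f)=\sup_F\sum_{x\in F}f(x)p_x
\end{equation}
for Borel functions $f\geq0$. Thus $\mu$ satisfies \eqref{eq:rep}. It is clearly spectral, finite on compact sets, and inner regular. It is outer regular because $X\setminus(D\setminus\Delta)$ is an open superset of $\Delta$ with the same measure. If $K\prec f$, then $\pi(f)\geq\mu(K)$, with equality when $f\prec X\setminus(D\setminus K)$. Together with Lemma~\ref{lem:unique}, this proves part (1), and part (4) follows from \eqref{eq:open} for $V=X$.

By \eqref{eq:series}, $\cL$ is an order ideal in the Borel functions, and restriction to $D$ identifies $\Lone$ with an order ideal in $c_0(D)$. On these spaces, $I(f)=\sum_xf(x)p_x$ is a norm convergent series. Part (2) follows, the order continuity being dominated convergence for such series. Finally, each set in part (3) contains all $p_x$ and lies in their closed linear span, so these sets have the same commutant.
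\end{proof}

\end{document}
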